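\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\cd}{c_{\mathrm{det}}}
\newcommand{\cra}{c_{\mathrm{ran}}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\smax}{s_{\max}}

\begin{document}
\title{Sharp Bounds for Memory Allocation with Request Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memory allocator uses $k$-aggregate fragmentation if it may split requests, provided that the number of live fragments never exceeds $k$ times the peak number of live requests. Bender, Conway, Farach-Colton, Koml\'os, Kuszmaul and Wein determined the optimal competitive ratio up to constant factors. For $k\ge2$ and volume at most $M$ it is $\Theta(1+\log_k\log M)$, with or without randomization.

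We remove the constant-factor gap. For every fixed $k>1$, the optimal ratio is $(c+o(1))\ln\ln M$, where $c$ is the constant of a problem with fewer than $k$ fragments per request. The randomized constant is strictly smaller than the deterministic one for every $k>1$. For $1<k\le2$, the deterministic constant equals the constant in Robson's classical bound. Both constants are $(1+o(1))/\ln k$ for large $k$. When $k=(\log M)^\alpha$ and $1/\alpha$ is not an integer, the optimal ratio converges to $\lceil1/\alpha\rceil$. For $\ln M\le k\le M/\ln^2M$, it is $1+\Theta(k^{-1}\log(M/k))$.
\end{abstract}

\section{Introduction}

An online memory allocator receives a \defn{workload}, which is a sequence of requests for memory interleaved with frees of earlier requests. It must place each request in an array, and it may never move what it has placed. Its cost is the \defn{memory high-water mark}, the highest slot that it ever uses. Its \defn{competitive ratio} compares this cost with the \defn{volume high-water mark}, the largest total size of requests that are live together.

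\paragraph{Classical results: the constant in Robson's bound.}
Suppose that each request must be stored contiguously. Let $H(n,m)$ be the memory that a deterministic allocator needs for requests of size at most $n$ and live volume at most $m$. Robson \cite{Robson71,Robson74} showed that $\nu(n)=\liminf_{m\to\infty}H(n,m)/m$ lies, to leading order, between $0.5\log n$ and $0.84\log n$.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm.} We call
\[
\gamma=\liminf_{n\to\infty}\frac{\nu(n)}{\ln n}\in(0.72,1.22)
\]
\defn{Robson's constant}.

\paragraph{Request fragmentation.}
Bender, Conway, Farach-Colton, Koml\'os, Kuszmaul and Wein \cite{BCFKKW} studied allocators that may split a request into fragments, as a virtual memory system does. Under \defn{$k$-aggregate fragmentation}, the number of live fragments is limited to $k$ times the peak number of live requests. Write $D_k(M)$ and $R_k(M)$ for the optimal deterministic and randomized ratios on workloads of volume at most $M$. Their main theorem is that both are
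\begin{equation}\label{eq:old}
\Theta(1+\log_k\log M)\ \text{ for }k\ge2,\qquad
\Theta(\log\log M+\log\epsilon^{-1})\ \text{ for }k=1+\epsilon,\ 1/M\le\epsilon<1.
\end{equation}

Since $\log\log M$ grows so slowly, much of the answer lies in the hidden constants. In particular, \eqref{eq:old} does not tell us whether random choices save any memory, whether $k=2$ is better than $k=1.01$, or how many fragments are needed to use memory almost perfectly.

\paragraph{This paper: sharp bounds for aggregate fragmentation.}
We answer these three questions. Table~\ref{tab:summary} collects the results. The first gives the leading term for every fixed $k$.

\begin{theorem}\label{thm:fixed}
For every real $k>1$, the constants $\cd(k)$ and $\cra(k)$ defined in \eqref{eq:constants} satisfy
\[
D_k(M)=(\cd(k)+o(1))\ln\ln M,\qquad R_k(M)=(\cra(k)+o(1))\ln\ln M
\]
as $M\to\infty$. Moreover:
\begin{enumerate}
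\item $0<\cra(k)<\cd(k)<\infty$ for every $k>1$.
\item $\cd(k)=\cd(\lceil k\rceil)$, and $\cd(2)=\gamma$.
\item As $k\to\infty$,
\[
\cd(k)=\frac1{\ln k+O(\ln\ln k)},\qquad
\cra(k)=\frac1{\ln k+\ln\ln k+O(\ln\ln\ln k)}.
\]
\end{enumerate}
\end{theorem}

Thus randomization saves a constant fraction of the memory for every $k>1$. This is so even though workloads may be arbitrarily long and the fragment limit must hold for every outcome of the random choices. The allocators behind Theorem~\ref{thm:fixed} need no advance information about the workload. Their guarantee also holds when $M$ bounds only the \emph{largest request}, however large the total volume is.

For deterministic allocators, Robson's constant governs both terms of the second bound in \eqref{eq:old}.

\begin{theorem}\label{thm:eps}
Uniformly for $1/M\le\epsilon\le1$, we have $D_{1+\epsilon}(M)=(\gamma+o(1))(\ln\ln M+\ln\epsilon^{-1})$.
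\end{theorem}

When $k$ grows with $M$, the leading constant becomes $1$, and the ratio eventually descends in integer steps.

\begin{theorem}\label{thm:growing}
Let $k=k(M)\to\infty$.
\begin{enumerate}
\item If $k=(\ln M)^{o(1)}$, then $D_k(M)$ and $R_k(M)$ are both $(1+o(1))\log_k\ln M$.
\item If $k^{\ell-1}=o(\ln M)$ and $\ln M=o(k^\ell)$ for a fixed integer $\ell\ge1$, then both converge to $\ell$.
\end{enumerate}
\end{theorem}

Beyond the last step, we determine the order of the wasted space.

\begin{theorem}\label{thm:near}
For $\ln M\le k\le M/\ln^2M$, both $D_k(M)$ and $R_k(M)$ are $1+\Theta(k^{-1}\log(M/k))$.
\end{theorem}

In particular, ratio $1+o(1)$ is achievable if and only if $k=\omega(\log M)$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Range of $k$ & Allocators & Optimal ratio & Theorem\\
\hline\hline
$1+\epsilon$, $1/M\le\epsilon\le1$ & deterministic & $(\gamma+o(1))(\ln\ln M+\ln\epsilon^{-1})$ & \ref{thm:eps}\\ \hline
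fixed $k>1$ & deterministic & $(\cd(\lceil k\rceil)+o(1))\ln\ln M$ & \ref{thm:fixed}\\ \hline
fixed $k>1$ & randomized & $(\cra(k)+o(1))\ln\ln M$ & \ref{thm:fixed}\\ \hline
$k\to\infty$, $k=(\ln M)^{o(1)}$ & both & $(1+o(1))\log_k\ln M$ & \ref{thm:growing}\\ \hline
$(\ln M)^\alpha$, $\alpha>0$, $1/\alpha\notin\mathbb N$ & both & $\lceil1/\alpha\rceil+o(1)$ & \ref{thm:growing}\\ \hline
$\ln M\le k\le M/\ln^2M$ & both & $1+\Theta(k^{-1}\log(M/k))$ & \ref{thm:near}\\ \hline
\end{tabular}
\caption{Optimal ratios with $k$-aggregate fragmentation. The previous bounds are given by \eqref{eq:old}.}
\label{tab:summary}
\end{table}

Some questions remain. We characterize $\cd(k)$ and $\cra(k)$ but do not evaluate them for any fixed $k$. For $\cd(2)$, this is the problem of evaluating $\gamma$. We also leave open the second-order term of $\cd(k)$. In the transition windows $\ln M=\Theta(k^\ell)$, our bounds place the ratio only between $\ell-o(1)$ and $\ell+1+o(1)$.

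\paragraph{Related work.}
The closest work is \cite{BCFKKW}, from which we take three ideas. These are to retain highly fragmented requests while the volume grows geometrically, to cut large requests under a summable fragment budget, and to use fragment sizes that are powers of roughly $k$. The workload of Lemma~\ref{lem:overlap}, with growing sizes and random frees, comes from Luby, Naor and Orda \cite{LNO} and from \cite{BCFKKW}. We change its parameters and give a new analysis.

Coffman, Robert, Simatos, Tarumi and Zussman \cite{CRSTZ} bound the average number of fragments in a stochastic model of spectrum allocation. Theorem~\ref{thm:near} treats a related question in the worst case. Another route to nearly perfect use of memory is to move objects instead of splitting them \cite{FKSW,Jin}.

\section{Preliminaries}

Request sizes and fragment sizes are positive integers, and each fragment occupies consecutive slots. For a workload $W$, let $M(W)$ be its volume high-water mark and $Q(W)$ its peak number of live requests. Let $S(\alg,W)$ be the memory high-water mark of an allocator $\alg$. The ratio of $\alg$ on $W$ is $\E[S(\alg,W)]/M(W)$, where $W$ does not depend on the random bits of $\alg$. The quantities $D_k(M)$ and $R_k(M)$ are infima, over allocators that may know $M$, of the worst ratio on workloads with $M(W)\le M$.

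Our $k$-aggregate allocators always have at most $kQ(W)$ live fragments. Our lower bounds assume only that this limit holds in expectation at each fixed time.

\paragraph{Cores.}
Let $m\ge n\ge1$ and $g\ge1$ be integers, and call $g$ slots a \defn{unit}. Consider the workloads in which every request is a whole number of units, at most $n$, and the live volume is at most $m$ units. An \defn{$(n,m,h,\kappa)$-core} is an allocator for these workloads, for some $g$, such that on each of them:
\begin{itemize}
\item the expected memory high-water mark is at most $h$ units;
\item each request has at most $\kappa$ fragments in expectation.
\end{itemize}
Fragments need not be whole units. By scaling all addresses, we can replace $g$ by any multiple of $g$. For $n\ge2$, the \defn{rate} of the core is $h/(m\ln n)$. Define
\begin{equation}\label{eq:constants}
\cra(k)=\lim_{N\to\infty}\ \inf\Big\{\frac{h}{m\ln n}:\ \text{an $(n,m,h,\kappa)$-core exists},\ \kappa<k,\ n\ge N,\ m\ge Nn\Big\},
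\end{equation}
and define $\cd(k)$ in the same way using deterministic cores. The infimum is nondecreasing in $N$. It is also bounded, since we can round sizes up to powers of two and give each size its own $2m$ units.

We will often \defn{route} requests among several copies of a core with $m>n$. This means sending each request to the first copy whose live volume would remain at most $m$ units. A new copy is opened only when every earlier copy holds more than $m-n$ units. Hence a workload of peak volume $V$ units uses at most
\begin{equation}\label{eq:route}
\lceil V/(m-n)\rceil
\end{equation}
copies. The routing depends only on the workload.

\section{Technical Overview}

\paragraph{From aggregate allocators to cores.}
Suppose that an allocator beats every core with $\kappa<k$ on sizes that span a ratio $n$. Then an adversary can find requests with essentially $k$ or more fragments and keep them forever. As in \cite{BCFKKW}, it then increases the volume until the kept requests are negligible, and repeats. There is room for $\Theta(\log M)$ repetitions, so $n$ can be nearly $\log M$.

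Requests with exactly $k$ fragments do not violate the limit by themselves. Our adversary therefore starts by collecting a small number of requests with more than $k+1$ fragments. This step is the reason for the strict inequality $\kappa<k$ in \eqref{eq:constants}, and so the reason that $k=2$ gives a deterministic allocator the same constant as $k=1.01$.

\paragraph{From cores to aggregate allocators.}
In the other direction, we fix one nearly optimal core and run scaled copies of it on consecutive size classes. With peak volume $M$ and peak count $Q$, sizes below $M/Q$ cost only $O(M)$ memory in total. Sizes somewhat above $(M/Q)\log M$ can be cut up cheaply. The classes in between give the leading term. As $Q$ grows this window moves down, and we must recycle the memory of the classes that leave it.

\paragraph{Why randomization helps.}
A deterministic core with $\kappa<k$ uses at most $\lceil k\rceil-1$ fragments per request. A randomized core can spend the rest of its allowance by occasionally running a much more economical core. The main work is to turn this guarantee in expectation into a fragment limit that always holds.

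\paragraph{Nearly full memory.}
If an allocator has little spare room, then an object that replaces several freed objects must take over most of their slots. We use this to merge many small, randomly colored objects into two large ones that remain finely interleaved.

\section{Bounds for Per-Request Fragmentation}\label{sec:cores}

In this section we prove items 1--3 of Theorem~\ref{thm:fixed}. We begin with a lower bound for cores. It compares the sets of slots used in different rounds, two rounds at a time.

\begin{lemma}\label{lem:overlap}
Let $\lambda\ge2$ and $w_1,w_2,\ldots$ be positive integers. Let $1=p_0\ge p_1\ge\cdots$ satisfy $p_d\ge\lambda^{-d}$. Put
\[
\pi=\sum_{d\ge0}p_d,\qquad
\beta=\sum_{d:\,p_d<1}\big(2\kappa w_d\lambda^{-d}+e^{-w_dp_d/2}\big),
\]
and suppose that $\pi<\infty$ and $\beta\le1$. Then every $(n,m,h,\kappa)$-core has
\[
h\ge(1-\beta)(m/\pi-n)(1+\lfloor\log_\lambda n\rfloor).
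\]
\end{lemma}

\begin{proof}
Measure lengths in units. Let $\ell=1+\lfloor\log_\lambda n\rfloor$, and let $v$ be the largest multiple of $\lambda^{\ell-1}$ that is at most $m/\pi$. Then $v\ge m/\pi-n$, and we may assume $v>0$.

The workload has rounds $t=0,\ldots,\ell-1$. Round $t$ makes $v/\lambda^t$ requests of size $\lambda^t$, and we put these requests in an independent, uniformly random order. At the start of round $t+d$, we free those still live that are not among the first $\lfloor p_dv/\lambda^t\rfloor$. The live volume never exceeds $\pi v\le m$. Since $p_dv/\lambda^t\ge1$, at least a $p_d/2$ fraction of the requests survive.

Let $U_t$ be the set of slots allocated in round $t$, so that $|U_t|=v$. If $p_d=1$, then $U_t$ and $U_{t+d}$ are disjoint. Otherwise, divide $U_t$ in address order into groups of $w_d\lambda^t$ units, with a possibly shorter last group. Call a full group \defn{dead} if all the round-$t$ requests that meet it have been freed by round $t+d$. A full group meets at least $w_d$ requests, and the groups are independent of the random order for round $t$. So each full group is dead with probability at most $e^{-w_dp_d/2}$.

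A fragment of round $t+d$ meets consecutive groups. It covers all of them except perhaps the first and the last, and a full group that it covers must be dead. Round $t+d$ has at most $\kappa v/\lambda^{t+d}$ fragments in expectation. Therefore
\[
\E|U_t\cap U_{t+d}|\le 2w_d\lambda^t\cdot\frac{\kappa v}{\lambda^{t+d}}+ve^{-w_dp_d/2}.
\]
It follows that
\[
h\ge\E\Big|\bigcup_tU_t\Big|\ge\ell v-\sum_{t<t'}\E|U_t\cap U_{t'}|\ge(1-\beta)\ell v.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:stairs}
Let $N\ge10$ be an integer and let $\lambda=\lceil\kappa\rceil N^3$. Every $(n,m,h,\kappa)$-core with $m\ge Nn$ has $h/m\ge(1-7/N)(1+\lfloor\log_\lambda n\rfloor)$. In particular, $\cra(k)>0$ for all $k>1$.
\end{corollary}

\begin{proof}
Take $p_d=N^{-d}$ and $w_d=N^{2d}$. Then $1/\pi=1-1/N$ and $\beta\le\sum_{d\ge1}4N^{-d}\le5/N$.
\end{proof}

\begin{corollary}\label{cor:fine}
For large $k$, we have $1/\cra(k)\le\ln k+\ln\ln k+\ln\ln\ln k+O(1)$.
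\end{corollary}

\begin{proof}
Let $\lambda=8$, $A=\lceil\ln\ln k\rceil$ and $b=\lceil\log_8(Ak\ln k)\rceil$. Take $p_d=1$ for $d\le b$, and take $p_{b+i}=2^{-i}$ and $w_{b+i}=A4^i$ for $i\ge1$. Then $\pi=b+2$, and for $\kappa<k$,
\[
\beta\le\sum_{i\ge1}\big(2kA8^{-b}2^{-i}+e^{-A2^{i-1}}\big)=O(1/\ln k).
\]
Lemma~\ref{lem:overlap} gives $1/\cra(k)\le(1+O(1/\ln k))(b+2)\ln8$.
\end{proof}

We next construct cores. They divide regions of memory into equal \defn{pages}, and each page serves one request at a time.

\begin{lemma}\label{lem:paging}
Let $k\ge4$ and $\lambda=\lfloor k/2\rfloor$. For all $g,n,m$ there is a deterministic core with fewer than $k$ fragments per request and $h\le m(1+\log_\lambda n)$. Hence $1/\cd(k)\ge\ln\lfloor k/2\rfloor$.
\end{lemma}

\begin{proof}
For $0\le i\le\log_\lambda n$, region $i$ has $m$ units and pages of size $\lambda^i$. A request of size $s\in[\lambda^i,\lambda^{i+1})$ takes $\lfloor s/\lambda^i\rfloor$ pages of region $i$. Its remainder, which is zero if $i=0$, takes at most $\lambda$ pages of region $i-1$. This makes at most $2\lambda-1<k$ pages. The request takes at most $s$ units from any one region, so no region runs out.
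\end{proof}

\begin{lemma}\label{lem:spread}
For large $k$, we have $1/\cra(k)\ge\ln k+\ln\ln k-O(1)$.
\end{lemma}

\begin{proof}
Let $b$ be the largest integer with $2^{b+1}/(b-2)\le k-1$, so $b=\log k+\log\log k+O(1)$. Each size below $2^b$ gets its own $m$ units and is never split. For $0\le i\le\log n$, region $i$ has $\lceil m/(b-3)\rceil$ units and pages of size $2^i$.

A request of size $s\ge2^b$ considers the $b$ indices $i$ with $s/2^b<2^i\le s$. Put $a_i=2^i\lceil s/2^i\rceil$ and
\[
Z=\sum_i s/a_i\ge\sum_i(1-2^i/s)\ge b-2.
\]
Independently of other requests, it picks index $i$ with probability $s/(Za_i)$ and demands $a_i$ units of region $i$. Its expected demand on any one region is at most $s/(b-2)$. Its expected number of pages is $\sum_is/(Z2^i)\le k-1$. If the demand cannot be met, the request is stored unit by unit in a spare region of $m$ units.

At a fixed time, the total demand of the live requests on a region has mean at most $m/(b-2)$ and variance at most $2nm$. By Chebyshev's inequality, a given request goes to the spare region with probability $O(nb^5/m)$. It then has at most $n$ fragments. So $\kappa<k$ once $m$ is large in terms of $n$ and $k$. As $n\to\infty$, the rate tends to $1/((b-3)\ln2)$.
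\end{proof}

\begin{proof}[Proof of items 1--3 of Theorem~\ref{thm:fixed}]
Item 3 follows from Corollary~\ref{cor:fine}, Lemmas~\ref{lem:paging} and~\ref{lem:spread}, and $\cra\le\cd$.

A deterministic core can be given a parameter $\kappa<k$ exactly when it uses at most $j=\lceil k\rceil-1$ fragments per request. So $\cd(k)=\cd(\lceil k\rceil)$. Classical allocators are cores with $g=\kappa=1$, which gives $\cd(2)\le\gamma$. Conversely, take a deterministic core that never splits, and shift each request down to the nearest unit boundary. Requests remain disjoint because their lengths are whole units. By \eqref{eq:route}, copies of this allocator show that $\nu(n)\le h/(m-n)$. Hence $\gamma\le\cd(2)$, proving item 2.

For item 1, only the strict inequality $\cra(k)<\cd(k)$ remains. Since $\cd(k)>0$, we can choose $J\ge4$ with $1/\ln\lfloor J/2\rfloor<\cd(k)$. Let $\alpha=(k-j)/J$. Take deterministic cores with at most $j$ fragments per request, with $n,m/n\to\infty$, and with rates tending to $\cd(k)$. Modify each by an initial coin toss: with probability $\alpha$, run the core of Lemma~\ref{lem:paging} with parameter $J$ instead. Each request now has at most $(1-\alpha)j+\alpha J<k$ expected fragments. Therefore
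\[
\cra(k)\le(1-\alpha)\cd(k)+\frac{\alpha}{\ln\lfloor J/2\rfloor}<\cd(k).\qedhere
\]
\end{proof}

\section{Lower Bounds for Aggregate Fragmentation}

Throughout this section, $M$ is large and $L=\ln M$. We fix a $k$-aggregate allocator $\alg$ with ratio at most $\rho$ on all workloads of volume at most $M$.

\subsection{Collecting Fragmented Requests}

Fix an integer $N\ge10$. Call a pair $(n,\kappa)$ \defn{hard} if every $(n,m,h,\kappa)$-core with $m\ge Nn$ has $h>(1+2/N)\rho m$. When $\alg$ is deterministic, we require this only of deterministic cores.

\begin{lemma}\label{lem:phase}
Let $(n,\kappa)$ be hard. Let $W$ be a workload with $M(W)\le V$, where $4NV\le M$, and let $2Nn\le z\le V$. Then $W$ can be extended, without freeing any of its requests, so that:
\begin{enumerate}
\item the volume stays at most $4NV$, and at most $z$ new requests are live at a time;
\item at the end, exactly $a=\lfloor z/(2Nn)\rfloor\ge z/(4Nn)$ new requests are live, and each has more than $\kappa$ expected fragments under $\alg$.
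\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=aNn$ and $g=\lceil NV/m\rceil$. We try to build a core with parameters $n,m$ and unit $g$. It first simulates $\alg$ on $W$, and then passes its own input to $\alg$. Before passing a request, it checks whether $\alg$ would give that request more than $\kappa$ fragments in expectation. If so, it passes a \defn{dummy} of the same size, which it never frees, and checks again.

The expectation here is over all the random bits of $\alg$. The sequence passed to $\alg$ is thus a deterministic function of the input. Up to and including the $a$th dummy, at most $m+a\le z$ new requests are live, and the volume is at most
\[
V+ang+mg\le(1+2/N)mg\le4NV.
\]
If no input produces $a$ dummies, we have built a core with $h\le(1+2/N)\rho m$. It is deterministic if $\alg$ is, so this contradicts hardness. Hence some input produces $a$ dummies. Stop the corresponding sequence at the $a$th dummy, and free the new requests that are not dummies.
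\end{proof}

Call one application of the lemma an \defn{$(n,\kappa)$-phase}, and say that it \defn{retains} its $a$ requests. Given an integer $Q$, we start with the empty workload and $V=z=Q$. After each phase we replace $V$ by $4NV$ and $z$ by $z-a$. Then $Q-z$ requests have been retained, and at most $Q$ requests are ever live. The volume limit permits
\begin{equation}\label{eq:phases}
\lfloor\ln(M/Q)/\ln(4N)\rfloor
\end{equation}
phases.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:fixed}]
Let $c$ denote $\cd$ or $\cra$, as appropriate. Suppose that $\rho\le(1-\eta)c(k)\ln L$ for a fixed $\eta>0$. Set
\[
Q=\lfloor\sqrt M\rfloor,\qquad n=\lfloor L/\ln^2L\rfloor,\qquad n_1=\big\lceil L^{2c(k)/c(k+2)}\big\rceil.
\]
By \eqref{eq:constants}, we can fix $N$ so that, for all large $M$, the pair $(n_1,k+1)$ is hard, and so is $(n,\kappa)$ for every $\kappa<k$.

First run one $(n_1,k+1)$-phase. It retains $a_1\ge Q/L^{O(1)}$ requests. Then run $(n,k-1/Q)$-phases until $kz+1\le a_1$. Before this happens, $z>(a_1-1)/k\ge2Nn$, so the lemma applies. Each phase multiplies $z$ by at most $1-1/(4Nn)$. We therefore need $O(n\ln L)=o(L)$ phases, which \eqref{eq:phases} permits. At the end, the expected number of live fragments is greater than
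\[
(k+1)a_1+(k-1/Q)(Q-z-a_1)\ge kQ+a_1-kz-1\ge kQ.
\]
This contradicts the fragment limit.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:eps}]
For $\epsilon\ge1/2$, use $D_{1+\epsilon}(M)\ge D_2(M)$. Otherwise let $X=L/\epsilon$. Suppose that $\alg$ is deterministic and $\rho\le(1-3\eta)\gamma\ln X$ for a small fixed $\eta>0$. Set $n=\lfloor X^{1-2\eta}\rfloor$ and $Q=\lfloor X^{1-\eta}\rfloor\le M^{1-\eta/2}$. Since $\cd(2)=\gamma$, the pair $(n,1)$ is hard for a suitable fixed $N$.

Run $(n,1)$-phases until more than $\epsilon Q$ requests are retained. Until then $z\ge Q/2\ge2Nn$, so each phase retains at least $Q/(8Nn)$ requests. We need at most $8Nn\epsilon+1=o(L)$ phases, which \eqref{eq:phases} permits. Finally, make $z$ requests of size $1$. The volume is still at most $M$. There are now $Q$ live requests, and more than $\epsilon Q$ of them are split. This contradicts the fragment limit.
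\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:growing}]
Let $n=\lfloor L/N^3\rfloor$, $\lambda=\lceil2k\rceil N^3$ and $Q=\lfloor\sqrt M\rfloor$. We claim that
\begin{equation}\label{eq:stairs}
\rho\ge(1-9/N)(1+\lfloor\log_\lambda n\rfloor).
\end{equation}
If not, then $(n,2k)$ is hard by Corollary~\ref{cor:stairs}. Run $(n,2k)$-phases until at least $Q/2$ requests are retained. This takes at most $4Nn\le L/(2\ln(4N))$ phases, which \eqref{eq:phases} permits. The retained requests have more than $kQ$ expected fragments, a contradiction.

For fixed $N$ we have $\lambda=\Theta(k)$ and $n=\Theta(L)$. So the last factor of \eqref{eq:stairs} is $(1+o(1))\log_kL$ in the first case of the theorem, and is eventually at least $\ell$ in the second. Now let $N\to\infty$.
\end{proof}

\subsection{Ratios Close to One}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:near}]
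Write $\rho=1+\delta$. Since $k\ge\ln M$, we may assume $\delta\le1/80$. We may also increase $\delta$ to be at least $1/k$, because the bound to be proved is $\omega(1/k)$. Choose powers of two $K$ and $P$ with
\[
\frac1{160\delta}<K\le\frac1{80\delta},\qquad \log M\le P<2\log M.
\]

\paragraph{The workload.}
To \defn{merge} some live objects is to free them and then request one object of their total size. We start with a permanent request of size $KP$. For $V=KP,2KP,4KP,\ldots$, as long as $2V\le M$, a \defn{stage} raises the live volume from $V$ to $2V$.

A stage has $K$ batches. Each batch requests $P$ objects of size $s=V/(KP)$. We color a uniformly random half of them red and the rest blue. We merge the red ones into a red object, and then the blue ones into a blue object. After that, while the stage has two objects of the same color and size, we merge them. (This is the binary-counter schedule of \cite{BS}.)

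The stage makes fewer than $4K$ merges. It ends with one red and one blue object, which are never freed. The whole workload has $Q(W)=O(P)$. Since $K\le k$ and $P=O(\sqrt{M/k})$, there are $\Omega(\log(M/k))$ stages.

\paragraph{The colors start out interleaved.}
After a merge, or after the $P$ requests of a batch, the live volume equals its peak so far. Define the \defn{slack} at such a time as the memory high-water mark so far minus this volume. It counts the free slots below the high-water mark. Each prefix is itself a workload, so the expected slack in stage $V$ is at most $2\delta V$.

Associate the interval $I=(x,x+V/K]$ with the batch that raises the volume from $x$ to $x+V/K$. A slot of $I$ not taken by the batch either holds an older object or is free. These two kinds are bounded in number by the slack before and after the batch, respectively. So the batch misses at most $4\delta V$ slots of $I$ in expectation.

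Divide each $I$ into blocks of $4s$ slots. For a block $B$, let $y_i\le s$ be the number of its slots taken by the $i$th object of the associated batch. Let $r_B$ and $b_B$ be the sums of the $y_i$ over red and blue objects. The coloring is independent of the placement, and the colors of two distinct objects are negatively correlated. Conditioned on the placement, we therefore have $\E(r_B-b_B)^2\le\sum_iy_i^2\le4s^2$. Summing over the $V/(4s)$ blocks of the stage gives
\[
\E\sum_B\min(r_B,b_B)=\frac12\,\E\sum_B\big(r_B+b_B-|r_B-b_B|\big)\ge\frac V4-2K\delta V.
\]

\paragraph{The colors stay interleaved.}
The slots that a merge vacates and does not refill number at most the slack after it. Thus all the merges of the stage drop at most $8K\delta V$ slots in expectation. Now redefine $r_B$ and $b_B$ using the two final objects of the stage. The expected sum of minima is still at least $V/4-10K\delta V\ge V/8$.

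A block contributes at most $2s$ to this sum. So at least $KP/16$ blocks, in expectation, meet both final objects. Each such block contains an end of a red fragment. The final red object therefore has at least $KP/32$ expected fragments.

Summing over stages and applying the fragment limit gives $kP=\Omega(KP\log(M/k))$. Hence $\delta=\Omega(k^{-1}\log(M/k))$.
\end{proof}

\section{Upper Bounds for Aggregate Fragmentation}

Let $\tM$ and $\tQ$ be the peak volume and the peak number of live requests so far, including the arriving request. Let $\mu$ and $q$ be these quantities rounded up to powers of two. If $\smax$ is the largest request size in the workload, then $1\le\mu/q\le2\smax$.

\subsection{Bounded $k$}

Since $\smax\le M(W)$, the following theorem completes the proofs of Theorems~\ref{thm:fixed} and~\ref{thm:eps}.

\begin{theorem}\label{thm:upper}
Let $\eta>0$. For every $k>1$, there are deterministic and randomized $k$-aggregate allocators whose ratios on every workload are at most
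\[
(\cd(k)+\eta)\ln\ln(3\smax)+O_{k,\eta}(1)\quad\text{and}\quad(\cra(k)+\eta)\ln\ln(3\smax)+O_{k,\eta}(1),
\]
respectively. For every $0<\epsilon\le1$, there is a deterministic $(1+\epsilon)$-aggregate allocator with ratio at most $(\gamma+\eta)\ln(\epsilon^{-1}\ln(3\smax))+O_\eta(1)$.
\end{theorem}

We first explain how memory is recycled. To \defn{reserve} a region of length $x$, we take the $x$ lowest unreserved slots and treat them, in order, as if they were contiguous. A \defn{release} gives back one interval of a region. A \defn{seam} is a pair of slots that are consecutive in a region and still reserved by it, but are not adjacent in memory. Each seam adds at most one live fragment to the count obtained by pretending that regions are contiguous.

\begin{lemma}\label{lem:seams}
The memory high-water mark is at most the peak number of reserved slots. The number of seams is at most the number of releases so far.
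\end{lemma}

\begin{proof}
When a slot is reserved, all lower slots are reserved too. This gives the first claim. For the second, consider the number of seams plus the number of maximal runs of unreserved slots. This sum starts at $1$. A reservation that creates $y$ seams uses up at least $y$ runs. A release of an interval containing $y$ seams removes those seams and creates at most $y+1$ runs. So only releases increase the sum, each by at most $1$. There is always at least one run.
\end{proof}

Call a core \defn{strict} if its memory bound holds for every outcome of its random choices. Appendix~\ref{app:strict} shows that a core can be made strict at a negligible cost in rate.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c$ be $\cd(k)$ or $\cra(k)$, and let $N$ be a large integer. By \eqref{eq:constants} and Lemma~\ref{lem:strict}, we can fix a strict $(n,m,h,\kappa)$-core with unit $g$ such that
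\[
\kappa<k,\qquad n\ge N^N,\qquad m\ge Nn,\qquad h/(m\ln n)\le c+O(1/N).
\]
It is deterministic in the deterministic case. Put $\epsilon=\min(1,k-\kappa)$. For the last claim of the theorem, we use one core with $\kappa=1$ for all $\epsilon$. Except in terms written $O(1/N)$, the implicit constants below may depend on $N$ and the core. They depend on $\epsilon$ only in the randomized case.

\paragraph{The algorithm.}
For a large constant $C$, maintain
\[
j=1+\log(\mu/q),\qquad \theta=\big\lceil C\epsilon^{-1}j^{1+1/N}\mu/q\big\rceil.
\]
Cut each arriving request of size $s$ into $\lceil s/\theta\rceil$ \defn{pieces} of size at most $\theta$. A piece of size at most $Ng$ takes a region of exactly its size. Such regions are reused for pieces of the same size, so they total at most $Ng\tM$ slots.

Let $T=\lfloor n/N\rfloor$ and $\sigma_i=gT^i$. \defn{Class $i\ge0$} consists of the pieces with sizes in $(N\sigma_i,N\sigma_{i+1}]$. We round such a piece up to a multiple of $\sigma_i$, which multiplies its size by at most $1+1/N$. We then route it among the active \defn{arenas} of its class. An arena is an independent copy of the core with unit $\sigma_i$, running in its own region of $\lfloor h\sigma_i\rfloor$ slots.

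Whenever $q$ increases, and before placing the arriving request, we \defn{retire} all arenas of the classes with $N\sigma_i\ge\theta$. A retired arena receives no more pieces. It releases its free intervals at once, and releases each remaining fragment when that fragment is freed. The class may open new arenas later. Since $\theta$ can decrease only when $q$ increases, every active arena has $N\sigma_i<\theta$.

\paragraph{Pieces and seams.}
Consider the live requests that arrived when the parameters were $\mu',q',j',\theta'$. They have total size at most $\mu'$. Their pieces therefore outnumber them by at most
\[
\mu'/\theta'\le\frac{\epsilon q'}{C(j')^{1+1/N}}.
\]
Summing over powers of two $q'\le q$ and integers $j'\ge1$ gives $O(\epsilon\tQ/C)$ extra pieces.

By \eqref{eq:route}, class $i$ has $O(\mu/\sigma_i)$ active arenas. So an increase of $q$ retires $O(\mu/\theta)=O(\epsilon q/C)$ arenas. An arena holds at most $gm$ fragments, and hence causes $O(1)$ releases. By Lemma~\ref{lem:seams} and a geometric sum over $q$, there are $O(\epsilon\tQ/C)$ seams. We choose $C$ so that, at all times,
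\begin{equation}\label{eq:counts}
\#\text{live pieces}\le\Big(1+\frac{\epsilon}{8\kappa}\Big)\tQ\le2q,\qquad \#\text{seams}\le\frac{\epsilon\tQ}8.
\end{equation}
For a deterministic core, this gives at most $(\kappa+\epsilon/4)\tQ\le k\tQ$ live fragments.

\paragraph{Memory.}
Small pieces and retired arenas hold $O(\tM)$ slots. The peak volume $V_i$ of class $i$ so far is at most $\min(\tM,2qn\sigma_i)$. By \eqref{eq:route}, the active arenas of that class hold at most
\[
h\sigma_i+(1+1/N)\frac{hV_i}{m-n}
\]
slots. Over the classes in use, the first terms sum to $O(\tM)$. So do the second terms of the classes with $\sigma_i\le\mu/q$. Every other active class has $\mu/q<\sigma_i<\theta$, and the number of these classes is at most
\[
(1+1/N)\frac{\ln(j/\epsilon)}{\ln T}+O(1).
\]
Since $\ln n/\ln T=1+O(1/N)$, the number of reserved slots is at most
\[
\big(c+O(1/N)\big)\tM\ln(j/\epsilon)+O(\tM).
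\]
We have $j\le2+\log\smax$. Taking $N$ large proves both deterministic claims.

\paragraph{Enforcing the limit for a randomized core.}
Let $Z$ be the sum, over live pieces in arenas, of the number of fragments assigned by the core minus one. We \defn{divert} an arriving piece if its placement leaves $Z>(\kappa-1+\epsilon/2)\tQ$. A diverted piece is stored elsewhere, as described below. It keeps its place in the simulated arena, and in $Z$, until it is freed. Thus the input to each arena still depends only on the workload.

At a fixed time, \eqref{eq:counts} gives $\E Z\le(\kappa-1+\epsilon/8)\tQ$. Moreover, $Z$ is a sum of at most $2q$ independent terms in $[0,gm]$, one for each nonempty arena. By Hoeffding's inequality, a given piece is diverted with probability $e^{-\Omega(q)}$. The live undiverted pieces always contribute at most $(\kappa-1+\epsilon/2)\tQ$ to $Z$, since this held when the last of them arrived.

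An \defn{epoch} is a maximal period in which $(\mu,q)$ is constant. It is \defn{clean} if, at its start, no diverted piece that arrived under the same value of $q$ is live. An epoch fails to be clean with probability at most $2qe^{-\Omega(q)}$. In that case we reserve $2q$ regions of length $\mu$, and store each piece diverted during the epoch whole in a vacant one. The expected total length of these regions is at most
\[
\sum_{\mu,q}4q^2\mu e^{-\Omega(q)}=O(M(W)).
\]

For clean epochs, let $B=\lceil16/\epsilon\rceil$. For each value of $\mu$ we reserve one region of length $4B\mu$, for a total of $O(M(W))$ slots. The current region is divided into $4q$ pages of length $B\mu/q$. If $q$ doubles while $\mu$ stays fixed, we halve these pages without moving any data. A diverted piece fills vacant pages one at a time, each from the left. Each piece then has at most one partly filled page, also after halving. So at most $q/B+2q$ pages are occupied, and the region never runs out.

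The live pieces diverted in one clean epoch have at most $q/B$ fragments beyond one each. For each value of $q$, only one clean epoch can have live diverted pieces. These additional fragments therefore total at most $2q/B\le\epsilon\tQ/4$. Adding the pieces, the additional fragments in arenas and in pages, and the seams, we always have at most
\[
\Big(1+\frac\epsilon8\Big)\tQ+\Big(\kappa-1+\frac\epsilon2\Big)\tQ+\frac\epsilon4\tQ+\frac\epsilon8\tQ=(\kappa+\epsilon)\tQ\le k\tQ
\]
live fragments.
\end{proof}

\subsection{Growing $k$}

For the remaining bounds we cannot afford an additive $O(M)$ slots. We instead use pages whose sizes follow the ratio $\mu/q$.

\begin{theorem}\label{thm:levels}
Let $\eta\le1/2$ and $\lambda\ge1$ be integer powers of two, and let $\ell\ge1$ be an integer. There is a deterministic allocator with ratio at most $(1+8\eta)\ell$ that, on workloads of volume at most $M$, has at most
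\[
\Big(\frac{\lambda}{\eta^2}+\frac{5\log(4M)}{\eta\lambda^{\ell-1}}\Big)\tQ
\]
live fragments. If $\ell=1$, it also has $O(\eta^{-1}\log(2+\eta M))\,\tQ$ live fragments.
\end{theorem}

\begin{proof}
Memory is a sequence of pages, each belonging to one of $\ell$ \defn{levels}. A level-$i$ page that was created when $\mu$ had the value $\mu'$ has length
\[
u_i(\mu')=\max(1,\eta\lambda^{i-1}\mu'/q),
\]
where $q$ is the current value. To maintain this, we halve every page of length greater than $1$ when $q$ doubles. The halves inherit $\mu'$, no data moves, and a half with no data is vacant. Call a page \defn{stale} if $\mu'<\eta\mu$. Write $u_i=u_i(\mu)$.

A request of size $s$ uses the highest level $i$ with $u_i\le\eta s$, or level $1$ if there is none. It fills vacant non-stale pages of that level one at a time, each from the left. When there is no such page, it appends a new one to memory.

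A request has at most one partly filled page. It wastes at most $\eta s$ slots there if its level satisfied $u_i\le\eta s$, and at most $u_1-1\le\eta\mu/q$ otherwise. So the occupied pages have total length at most $(1+3\eta)\tM$. Just after a page is appended, all non-stale pages of its level are occupied. It follows that the pages of one level with a given $\mu'$ have total length at most $(1+3\eta)\mu'$. The stale values of $\mu'$ sum to at most $\eta\mu\le2\eta\tM$. Each level therefore has total length at most
\[
(1+3\eta)(1+2\eta)\tM\le(1+8\eta)\tM.
\]

A request that uses a level $i<\ell$ has $s<u_{i+1}/\eta\le\lambda u_i/\eta$ on arrival. The pages it takes have length at least $\eta u_i$, so it has at most $\lambda/\eta^2$ fragments. Level $\ell$ has at most
\[
\frac{(1+3\eta)\mu'}{u_\ell(\mu')}\le\frac{5\tQ}{\eta\lambda^{\ell-1}}
\]
pages for each of the at most $\log(4M)$ values of $\mu'$. This proves the first fragment bound. If $\ell=1$, the values $\mu'\le1/\eta$ contribute $O(1/\eta)$ pages in total, and only $O(\log(2+\eta M))$ values remain.
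\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:growing} and~\ref{thm:near}]
For Theorem~\ref{thm:growing}, fix $\eta$. Let $\lambda$ be the largest power of two that is at most $\eta^2k/2$. Use the least number of levels for which the second term in the fragment bound is at most $k/2$. Since $\lambda=\Theta_\eta(k)$, this number is $(1+o(1))\log_k\ln M$ in the first case, and is eventually at most $\ell$ in the second. Now let $\eta\to0$.

For Theorem~\ref{thm:near}, let $\eta$ be $Ak^{-1}\log(M/k)$ rounded up to a power of two, where $A$ is a large constant. If $\eta\le1/2$, then one level gives ratio $1+8\eta$ with $O(kA^{-1}\log A)\tQ\le k\tQ$ fragments. Otherwise $k^{-1}\log(M/k)=\Omega(1)$, and a constant ratio suffices. Since $k\ge\ln M$, two levels provide one.
\end{proof}

\appendix
\section{Reducing to Strict Cores}\label{app:strict}

\begin{lemma}\label{lem:strict}
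Let $N\ge10$ be an integer. Suppose that there is an $(n,m,h,\kappa)$-core with $m\ge Nn$ and $\kappa<k$. Then there is a strict $(n,m',h',\kappa')$-core with $m'\ge m$, $\kappa'<k$, and
\[
\frac{h'}{m'}\le\frac{N+1}{N-1}\Big(\frac hm+3\Big)+1.
\]
\end{lemma}

\begin{proof}
Measure lengths in units, and let $J$ and $t$ be large integers. Put $m'=t(m-n)$. By \eqref{eq:route}, we can route the input among $t$ independent simulated copies of the core.

Divide the address space of each copy into \defn{chunks} of length $Nn$. Actual memory consists of a stock of $\lceil t(h/(Nn)+2)\rceil$ \defn{frames} of length $(N+1)n$, together with a spare region of length $m'$. Its total length is at most $t(1+1/N)(h+3Nn)+m'$, which gives the stated bound on $h'$.

Each of the first $J$ chunks of a copy takes a frame from the stock when a fragment first starts in that chunk. Fragments have length at most $n$, so all fragments starting in the chunk fit in the frame at the same offsets. A request \defn{fails} if it needs a later chunk, or if it needs a frame when the stock is empty. A failed request is stored unit by unit in the spare region, and the simulation continues unchanged.

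Fix a workload. By Markov's inequality, a given copy goes beyond its first $J$ chunks with probability at most $h/(JNn)$. The numbers of frames demanded by the copies are independent, lie in $[0,J]$, and have means at most $h/(Nn)+1$. By Chebyshev's inequality, their sum exceeds the stock with probability at most $J^2/t$. A failed request has at most $n$ fragments, so we may take
\[
\kappa'=\kappa+n\Big(\frac{h}{JNn}+\frac{J^2}{t}\Big).
\]
Choosing first $J$ and then $t$ large makes $\kappa'<k$ and $m'\ge m$.
\end{proof}

\end{document}
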